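\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dH}{\,d\mathscr{H}}
\newcommand{\bl}{\mathbf{l}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1.}\ }{\hfill$\square$\par\medskip}
\allowdisplaybreaks

\begin{document}
\title{Minimax Estimation of Minkowski Functionals\\ of Density Level Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The Minkowski functionals of a density level set in $\R^d$ are the surface integrals of the elementary symmetric functions of its principal curvatures. We determine their minimax rates of estimation in every dimension and at every H\"older smoothness $s>1$. The functional of order $j\le d-2$ can be estimated consistently if and only if $s>2-2/(j+2)$, so the curvatures themselves need not exist. The minimax rate is $n^{-\rho}$ with
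$$\rho=\min_{1\le k\le j+2}\frac{k(s-2)+2}{2s+d-(d-1)/k},$$
an exponent with $j+1$ elbows. This rate is exact up to constants, except in an explicit range of low smoothness for $j\le1$, where a different exponent applies and we find the rate up to a factor $n^{o(1)}$. We also obtain asymptotic normality and adaptation, and we show that linear combinations of Minkowski functionals are the only curvature integrals that can be estimated with fewer than two derivatives.
\end{abstract}

\section{Introduction}

Let $f$ be a density on $\R^d$, $d\ge2$, and fix a level $c>0$. When $c$ is a regular value, the level set
$$\M=\{x\in\R^d:\ f(x)=c\}$$
is the boundary of the high density region $\mathcal L=\{f\ge c\}$. If $\M$ is smooth, with principal curvatures $\kappa=(\kappa_1,\dots,\kappa_{d-1})$, its shape is commonly summarized by
\begin{equation}\label{Tj}
T_j(f)=\int_{\M}\sigma_j(\kappa)\dH,\qquad j=0,\dots,d-1,
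\end{equation}
where $\sigma_j$ is the $j$th elementary symmetric polynomial and $\mathscr H$ is surface measure. Up to normalization, these numbers and the volume are the Minkowski functionals, or intrinsic volumes, of $\mathcal L$. Thus $T_0$ is the surface area, $T_1$ is proportional to the total mean curvature, and $T_{d-1}$ is proportional to the Euler characteristic of $\mathcal L$. They are standard shape statistics in cosmology (Mecke et al., 1994; Schmalzing and G\'orski, 1998). We ask how accurately $T_j(f)$ can be estimated from an i.i.d.\ sample $X_1,\dots,X_n$ when $f$ has H\"older smoothness $s$.

The closest earlier work is Qiao (2021), who studied kernel plug-in estimators of surface integrals on level sets, with Minkowski functionals as a principal example, and raised the question of minimax rates. For $j\ge1$, Theorem 3.1 of the arXiv version of that paper requires $s\ge4$ and gives an error bound no smaller than $n^{-(s-2)/(2s+1)}$. Chen and Gao (2025) proved the lower bound $n^{-s/(2s+1)}$ for surface integrals with a known integrand, which Qiao's estimator attains when $s\ge d+1$. To our knowledge, the minimax rate of $T_j$ for $1\le j\le d-2$ has not been determined at any smoothness.

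The answer differs in two ways from what the integrand in (\ref{Tj}) suggests. First, two derivatives are not needed. The exact threshold is $s>2-2/(j+2)$, which is $s>4/3$ for the total mean curvature. Second, the classical picture for smooth integral functionals has a linear regime, a quadratic regime and one elbow between them (Bickel and Ritov, 1988; Birg\'e and Massart, 1995). For $T_j$, each of the first $j+2$ terms of the Taylor expansion governs the risk on its own interval of $s$. For example, the minimax error for the total mean curvature in $\R^3$ is of exact order
\begin{equation}\label{example}
\begin{cases}
n^{-(9s-12)/(6s+7)}, & 4/3<s\le (2+\sqrt{19})/3,\\
n^{-(s-1)/(s+1)}, & (2+\sqrt{19})/3\le s\le 1+\sqrt2,\\
n^{-s/(2s+1)}, & s\ge1+\sqrt2.
\end{cases}
\end{equation}

Several ingredients come from elsewhere. The geometric one is the first variation formula of Reilly (1973). Correcting a pilot estimator by unbiased estimates of Taylor terms goes back to Bickel and Ritov (1988) and Birg\'e and Massart (1995); see also Nemirovski (2000). Retaining only some combinations of resolution levels is an idea of Kerkyacharian and Picard (1996) and Robins et al.\ (2008). Our lower bounds use priors with matching moments, as in Lepski et al.\ (1999) and Cai and Low (2011).

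On the deterministic side, continuity of curvature integrals is known under a lower bound on the reach (Federer, 1959; Ghomi, 2025) and for sublevel sets of $C^3$ functions (Jubin, 2019). Cohen-Steiner and Commaret (2024) recover intrinsic volumes from approximations in Hausdorff distance. Our threshold is of the same kind as those for distributional Jacobians and Hessian determinants (Brezis and Nguyen, 2011; Baer and Jerison, 2015).

The rest of this section fixes notation and assumptions. Section~\ref{sec:minimax} contains the threshold and the minimax rates, Theorems~\ref{threshold} and~\ref{main}. Section~\ref{sec:further} treats inference, adaptation and general curvature integrals. A discussion follows in Section~\ref{sec:disc}, and all proofs are in Section~\ref{sec:proofs}.

\subsection{Notation and geometric concepts}

We fix $0\le j\le d-2$ and $s>1$, and write
$$T=T_j,\qquad m=d-1,\qquad q=j+1,\qquad D=2s+d .$$
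If $\ell$ is the largest integer strictly below $s$, then $\|g\|_{C^s}$ is the maximum of the sup norms of the partial derivatives of order at most $\ell$ and the $(s-\ell)$-H\"older seminorms of those of order $\ell$. We put $\|g\|_{C^1}=\max(\|g\|_\infty,\sup\|\nabla g\|)$. The ball with center $x$ and radius $r$ is $\mathcal B(x,r)$. Constants $C$ and $\gamma>0$ may change from line to line and do not depend on $n$, $f$ or the bandwidths.

Let $g$ be smooth, with a compact regular level set $\M_g=g^{-1}(c)$. Put $\mathbf N=-\nabla g/\|\nabla g\|$ and $G=\mathbf I_d-\mathbf N\mathbf N^T$. The shape operator is $S_g=-\|\nabla g\|^{-1}G\,\nabla^2g\,G$, with the sign chosen so that the boundary of a ball has positive curvatures. We write $\sigma_l(S_g)$ for $\sigma_l$ of its eigenvalues, and define $T(g)$ by (\ref{Tj}) whether or not $g$ is a density.

Reilly (1973) showed that if a closed hypersurface moves with outward normal speed $V$, then $\int\sigma_j\dH$ changes at rate $(j+1)\int\sigma_{j+1}V\dH$. The level set of $g+tv$ has speed $v/\|\nabla g\|$ at $t=0$, so
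\begin{equation}\label{reilly}
T'(g)[v]=\int_{\M_g}\frac{v\,E(\nabla g,\nabla^2g)}{\|\nabla g\|}\dH,\qquad E(\nabla g,\nabla^2g)=q\,\sigma_q(S_g).
\end{equation}
Here $E$ is a polynomial of degree $q$ in $\nabla^2g$ whose coefficients are smooth functions of $\nabla g\ne0$. We denote by $T^{(k)}(g)[v_1,\dots,v_k]$ the mixed derivative of $T(g+\sum t_iv_i)$ at $t=0$. It is symmetric and multilinear.

The rates are expressed through
$$a_k=k(s-2)+2,\qquad \tau_k=\frac1{D-m/k},\qquad \rho_k=a_k\tau_k,$$
and
$$a=\min_{1\le k\le j+2}a_k=s-q(2-s)_+,\qquad \rho^*=\min_{1\le k\le j+2}\rho_k,\qquad \rho^\dagger=\frac{as}{D}.$$
Note that $a>0$ if and only if $s>2-2/(j+2)$.

\subsection{Assumptions and their discussion}

Fix positive constants $L,R,\epsilon_0$ and $\delta_0<c$.

\medskip\noindent
(F1) $f$ is a density supported in $\mathcal B(0,R)$, with $\|f\|_{C^s}\le L$, $\sup f>c$, and $\|\nabla f\|\ge\epsilon_0$ on $\{|f-c|\le\delta_0\}$. The class of such densities is $\F_s$.

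\medskip\noindent
(F2) $\F_s$ contains a $C^\infty$ density $f_*$ with $\|f_*\|_{C^s}<L$ whose $c$-level set is a sphere $\{\|x\|=r_0\}$, near which $f_*(x)=c+\beta(r_0-\|x\|)$ for some $\beta>\epsilon_0$.

\medskip\noindent
(K) The kernel $K$ is $C^\infty$, spherically symmetric and supported in $\mathcal B(0,1)$. It integrates to one, and its moments of orders $1,\dots,\lceil s\rceil$ vanish.

\medskip\noindent
{\bf Discussion of the assumptions.}
1.\ The gradient condition in (F1) is the usual regularity condition of level set estimation. Nothing is assumed about curvature or reach.

2.\ Assumption (F2) is used only for negative results, and it prevents the class from being trivially small. It holds once $L$ and $R$ are large and $\epsilon_0$ is small. We take $r_0=1$ to lighten the notation, since the general case differs by a dilation.

3.\ These assumptions are in force throughout. We write $K_h=h^{-d}K(\cdot/h)$ and $f_h=K_h*f$. A function $g\in C_c^\infty(\R^d)$ is called \emph{near} $f\in\F_s$ if $\|g-f\|_{C^1}\le\min(\delta_0,\epsilon_0)/4$. Such functions form a convex set, and $c$ is a regular value of each of them.

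\section{Minimax estimation of Minkowski functionals}\label{sec:minimax}

For $s\le2$ the integral (\ref{Tj}) may have no classical meaning. The first theorem says exactly when the functional extends. An estimator is called uniformly consistent on a class if its error tends to zero in probability, uniformly over the class.

\begin{theorem}\label{threshold}
(i) Let $s>2-2/(j+2)$. For every $f\in\F_s$ the limit $T(f)=\lim_{h\to0}T(f_h)$ exists. It does not depend on $K$, is bounded on $\F_s$, and equals (\ref{Tj}) when $f$ is twice continuously differentiable. Moreover,
\begin{equation}\label{stab}
|T(f)-T(\wt f)|\le C\|f-\wt f\|_\infty^{a/s},\qquad f,\wt f\in\F_s,
\end{equation}
and the exponent cannot be increased.

(ii) Let $1<s\le2-2/(j+2)$. Then $T$ is discontinuous on $\F_s\cap C^\infty$ for the sup norm, and it has no uniformly consistent estimator on this class.
\end{theorem}

In case (i), define the minimax risk
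$$\mathcal R_n=\inf_{\wh T}\sup_{f\in\F_s}\big\{\E_f(\wh T-T(f))^2\big\}^{1/2}.$$

\begin{theorem}\label{main}
Let $d\ge2$, $0\le j\le d-2$ and $s>2-2/(j+2)$.

(i) If $(j+2)(s-1)(2s+d)>s(d-1)$, then
$$\mathcal R_n\asymp n^{-\rho^*}=\max_{1\le k\le j+2}\ n^{-\frac{k(s-2)+2}{2s+d-(d-1)/k}} .$$

(ii) Otherwise $\mathcal R_n=n^{-\rho^\dagger+o(1)}$.

\noindent
Both statements remain true if the supremum is restricted to $\F_s\cap C^\infty$.
\end{theorem}

\begin{remark}\label{rem:main}{\em
a) The condition in (i) is equivalent to $\rho^*<\rho^\dagger$. Indeed, for $s<2$ both $a_k$ and $\tau_k$ decrease in $k$, so $\rho^*=a\tau_{j+2}$, and the condition reads $\tau_{j+2}<s/D$. For $s\ge2$ the condition always holds, and $\rho^*\le\rho_2<4(s-1)/D\le s^2/D=\rho^\dagger$.

Case (ii) never occurs when $j\ge2$. When $j=1$ it requires both $d\ge13$ and $s<3/2$.

b) The difference $\rho_{k+1}-\rho_k$ has the sign of
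$$(s-2)\{k(k+1)D-(2k+1)m\}-2m.$$
The term in braces increases in $k$ and in $s$. Hence this expression has a single zero $s_k$ in $(2,\infty)$, and $s_1>s_2>\cdots$. We get $\rho^*=\rho_1$ for $s\ge s_1$, $\rho^*=\rho_k$ on $[s_k,s_{k-1}]$ for $2\le k\le j+1$, and $\rho^*=\rho_{j+2}$ for $s\le s_{j+1}$. There are thus $j+1$ elbows, and no logarithm appears at any of them. The first is
$$s_1=\tfrac18\Big(d+5+\sqrt{(d+5)^2+64}\Big).$$
For $s\ge s_1$ all the functionals $T_0,\dots,T_{d-2}$ have the same rate $n^{-s/(2s+1)}$.

c) The exponents have a simple meaning. Cover $\M$ with $h^{-m}$ bumps of width $h$ and height $h^s$. The term of degree $k\le j+2$ in the resulting change of $T$ has size $h^{a_k}$. Two distributions of heights that share $k-1$ moments are indistinguishable when $h\ll n^{-\tau_k}$.

The exponent $\rho^\dagger$ has another origin. The position of $\M$ is uncertain at scale $n^{-s/D}$, so one cannot tell whether $\M$ passes through a known layer of ripples of that thickness.
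}\end{remark}

\subsection{Multiscale bias correction}\label{sec:est}

The estimator rests on the following description of the derivatives of $T$. It shows that the argument at the finest scale never has to carry a Hessian, and that at most $q$ of the other arguments do. Put $\Gamma_h=\max(1,h^{s-2})$.

\begin{lemma}\label{structure}
Let $k\ge1$ and $h\le1$. Let $g$ be near $f\in\F_s$, with $\|\partial^\alpha g\|_\infty\le C\max(1,h^{s-|\alpha|})$ for $|\alpha|\le k+1$. Then $T^{(k)}(g)[v_1,\dots,v_k]$ is a sum of boundedly many terms
\begin{equation}\label{term}
\int_{\M_g}w(x)\prod_{i=1}^k\partial^{\alpha_i}v_i(x)\dH(x),\qquad |\alpha_i|\le k+1,
\end{equation}
with $w$ not depending on the $v_i$. Each term has an associated set $B\subset\{2,\dots,k\}$ with $|B|\le q$ such that, whenever $0<b_1\le\dots\le b_k\le h$,
\begin{equation}\label{termbound}
\sup_{\M_g}|w|\ \prod_{i=1}^kb_i^{-|\alpha_i|}\le C\,\Gamma_h^{\,q-|B|}\,b_1^{-(k-1-|B|)}\prod_{i\in B}b_i^{-2}.
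\end{equation}
\end{lemma}

Fix a target exponent $\rho>0$ with $\rho\le\rho^*$ and $\rho<\rho^\dagger$. Choose $\bar\tau$ and an integer $k_0$ with
\begin{equation}\label{tuning}
\max(\rho/a,1/D)<\bar\tau<s/D,\qquad k_0(s/D-\bar\tau)>q\bar\tau+2 .
\end{equation}
Let $h_l=2^{-l}(\log n/n)^{1/D}$, and let $J$ be the largest $l$ with $h_l\ge n^{-\bar\tau}$.

Split the sample into blocks numbered $0,\dots,k_0-1$, each of size $\lfloor n/k_0\rfloor$. Let $\wh f^{\,i}_h$ be the kernel density estimator with bandwidth $h$ from block $i$. The pilot estimator is $\wh f=\wh f^{\,0}_{h_0}$. For $i\ge1$ and $l\ge1$ define
$$u_0=f_{h_0}-\wh f,\quad u_l=f_{h_l}-f_{h_{l-1}},\qquad
\wh u^{\,i}_0=\wh f^{\,i}_{h_0}-\wh f,\quad \wh u^{\,i}_l=\wh f^{\,i}_{h_l}-\wh f^{\,i}_{h_{l-1}}.$$
For $\bl\in\{0,\dots,J\}^k$, let $b_1\le\dots\le b_k$ be the scales $h_{l_1},\dots,h_{l_k}$ in increasing order, and put
$$Z_{\bl}=(nb_1^{2s+1})^{-1/2}\prod_{i=2}^k\max\{1,(nb_i^D)^{-1/2}\}.$$
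This will bound the ratio of noise to worst-case signal at that combination of scales. The estimator keeps the combinations for which the ratio is at most one:
\begin{equation}\label{estimator}
\wh T=T(\wh f)+\sum_{k=1}^{k_0-1}\frac1{k!}\sum_{\bl\in\{0,\dots,J\}^k:\ Z_{\bl}\le1}T^{(k)}(\wh f)\big[\wh u^{\,1}_{l_1},\dots,\wh u^{\,k}_{l_k}\big].
\end{equation}
We truncate $\wh T$ to $[-\log n,\log n]$, and set it to zero if $c$ is not a regular value of $\wh f$. It does not depend on $L,R,\epsilon_0$ or $\delta_0$.

\begin{theorem}\label{upper}
The estimator (\ref{estimator}) satisfies $\sup_{f\in\F_s}\E_f(\wh T-T(f))^2\le Cn^{-2\rho}$.
\end{theorem}

On a logarithmic scale, the worst combination of bandwidths solves a piecewise linear minimization problem. For $B\subset\{2,\dots,k\}$ with $|B|\le q$, and for $x$ in the simplex $\Sigma_k=\{\bar\tau\ge x_1\ge\dots\ge x_k\ge1/D\}$, define
\begin{align*}
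\Psi_0(x)&=sx_1+\sum_{i\in B}(s-2)x_i+\sum_{i\ge2,\ i\notin B}(sx_i-x_1)-\frac{(q-|B|)(2-s)_+}{D},\\
\Psi_1(x)&=\frac12\Big(k+mx_1-D\sum_{i=1}^kx_i\Big),\qquad\qquad \Psi=\Psi_0+(\Psi_1)_+ .
\end{align*}

\begin{lemma}\label{lp}
Either $\min_{\Sigma_k}\Psi>\rho$, or all of the following hold: $k\le j+2$, $\rho_k=\rho$, $(q-|B|)(2-s)_+=0$, and
$$\Psi(x)\ge\rho+\gamma\sum_{i=1}^k|x_i-\tau_k|,\qquad x\in\Sigma_k .$$
\end{lemma}

\subsection{Least favorable perturbations}

Fix a smooth, radially nonincreasing function $\varphi$ on $\R^m$ that equals one on $\mathcal B(0,1/2)$ and is supported in the open unit ball. For small $h$, choose a smooth $\chi_h$ supported in $(-1,1)$ and equal to one on $[-1/4,1/4]$, with $\int\chi_h(y)(1+hy)^mdy=0$ and with derivatives bounded uniformly in $h$. For $\theta_0\in\mathbb S^m$ define, in polar coordinates,
$$\phi_h(\theta)=\eta h^s\varphi\big(h^{-1}\exp_{\theta_0}^{-1}\theta\big),\qquad
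\psi_{h,\theta_0}(r\theta)=\beta\,\phi_h(\theta)\,\chi_h\big((r-1)/h\big).$$
The bump $\psi_{h,\theta_0}$ integrates to zero. A combination of such bumps over disjoint caps, with coefficients in $[0,1]$, has $C^s$ norm at most $C\eta$ and $C^1$ norm $O(h^{s-1})$. We fix $\eta>0$ so small that adding one or two such combinations to $f_*$, at small scales, gives a member of $\F_s$. By rotation invariance,
$$W_h(t)=T(f_*+t\psi_{h,\theta_0})-T(f_*),\qquad 0\le t\le1,$$
does not depend on $\theta_0$. Since $T$ is a local integral, bumps over disjoint caps contribute additively.

\begin{lemma}\label{bump}
The following hold as $h\to0$, uniformly in $t\in[0,1]$.

(i) $|W_h(t)|\le Ch^{m+a}$, and $|W_h^{(k)}(t)|\le Ch^{m+k(s-1)-j}$ for each $k\ge j+2$.

(ii) If $k=j+2$, or if $s>2$ and $1\le k\le j+2$, then $h^{-m-a_k}W_h^{(k)}(t)$ tends to a nonzero constant.

(iii) If $s<2$, then $h^{-m-a}W_h(1)$ tends to a nonzero constant.
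\end{lemma}

\begin{lemma}\label{priors}
Fix $k\ge1$. For each $n$, let $g$ be a smooth density and let $\psi_1,\dots,\psi_N$ be smooth functions with integral zero and disjoint supports, on which $g\ge c/2$. Suppose that for all $\mathbf t\in\{0,1/k,\dots,1\}^N$,
$$f_{\mathbf t}=g+\sum_it_i\psi_i\in\F_s,\qquad T(f_{\mathbf t})=T(g)+\sum_iW(t_i).$$
Put $\Delta=N\big|\sum_{l=0}^k(-1)^l\binom klW(l/k)\big|$. There is $\gamma_0=\gamma_0(k,c)>0$ such that if
$$N\Big(n\max_i\int\psi_i^2\Big)^k\le\gamma_0\qquad\text{and}\qquad\sqrt N\max_l|W(l/k)|=o(\Delta),$$
then for large $n$ the minimax risk over $\{f_{\mathbf t}\}$ is at least $2^{-k-3}\Delta$.
\end{lemma}

\section{Inference, adaptation and other curvature integrals}\label{sec:further}

Let $s>s_1$, so that $\rho_1<\rho_k$ for $2\le k\le j+2$. Compute the right side of (\ref{estimator}) from the first $\lfloor n/\log n\rfloor$ observations, with $\rho=\rho_1$. Replace its $k=1$ terms by $T'(\wh f)[\wt f_h-\wh f]$, where $\wt f_h$ is the kernel estimator with bandwidth $h$ from the remaining observations. Call the result $\wt T$. Put
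$$V(g)=c\,R(K)\,(j+1)^2\int_{\M_g}\frac{\sigma_{j+1}(S_g)^2}{\|\nabla g\|^2}\dH,\qquad
R(K)=\int_\R\Big(\int_{\R^m}K(y,t)\,dy\Big)^2dt .$$

\begin{theorem}\label{clt}
Let $s>s_1$, $nh\to\infty$ and $nh^{2s+1}\to0$. Then $\inf_{f\in\F_s}V(f)>0$. Uniformly over $\F_s$, we have $V(\wh f)-V(f)\to0$ in probability and
$$\sqrt{nh/V(\wh f)}\,\big[\wt T-T(f)\big]\rightarrow_D\mathscr N(0,1).$$
\end{theorem}

\begin{remark}{\em
a) The intervals $\wt T\pm z_{\alpha/2}\{V(\wh f)/(nh)\}^{1/2}$, with $z_{\alpha/2}$ the upper normal quantile, have asymptotic coverage $1-\alpha$ uniformly over $\F_s$. Their length can be taken within any diverging factor of the minimax rate.

b) For $j=0$, $V(f)$ is the variance found by Qiao (2021). For $j\ge1$, the limit theorem in the arXiv version of that paper has normalization $\sqrt{nh^5}$ and its limiting variance is zero. The reason is that the variance integrates only tangential second derivatives of $K$ over hyperplanes parallel to the tangent plane. Theorem~\ref{clt} gives a nondegenerate limit.
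}\end{remark}

Knowledge of $s$ can be dispensed with at a logarithmic cost.

\begin{corollary}\label{adapt}
Let $I$ be a compact interval of values of $s$ covered by Theorem~\ref{main}(i). There are an estimator $\check T$ and a constant $C$ such that
$$\sup_{s\in I}\sup_{f\in\F_s}P_f\big(|\check T-T(f)|>(\log n)^Cn^{-\rho^*(s)}\big)\to0 .$$
\end{corollary}

Finally, estimability below two derivatives characterizes the Minkowski functionals.

\begin{theorem}\label{hadwiger}
Let $1<s<2$, and let $F:\R^{d-1}\to\R$ be continuous and symmetric. The functional $\int_{\M}F(\kappa)\dH$ has a uniformly consistent estimator on $\F_s\cap C^\infty$ if and only if $F$ is a linear combination of $\sigma_{d-1}$ and of those $\sigma_j$, $0\le j\le d-2$, for which $s>2-2/(j+2)$.
\end{theorem}

In particular, the Willmore energy, the integral of the squared mean curvature, cannot be estimated uniformly for any $s<2$. The integral of $\sigma_2$, which is also quadratic in the curvatures, can be when $d\ge4$ and $s>3/2$.

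\section{Discussion}\label{sec:disc}

The upper bounds use the geometry only through (\ref{reilly}), namely through the fact that the first variation is a polynomial of degree at most $j+1$ in the Hessian. Smooth dependence of $E$ on $x$ changes nothing in their proofs. Reilly's computation gives a first variation of this type for $\int_{\M}\zeta\,\sigma_j\dH$ with any known smooth weight $\zeta$. Theorem~\ref{upper} therefore also covers Federer's curvature measures, tested against smooth functions.

Some questions remain open. In case (ii) of Theorem~\ref{main} we have found the exponent but not the subpolynomial factor. We have not determined the exact logarithmic price of adaptation, or the limit laws when $s\le s_1$. Critical levels, where (F1) fails, are not covered. The estimator (\ref{estimator}) is designed to attain the rate, and we have not studied its numerical behavior.

\section{Proofs}\label{sec:proofs}

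We begin with four elementary facts.

First, let $g$ be near $f\in\F_s$. Then $\M_g\subset\{|f-c|\le\delta_0/4\}\subset\mathcal B(0,R)$. On a ball of fixed radius around any point of $\M_g$, some directional derivative of $g$ is at least $\epsilon_0/2$, by the uniform continuity of $\nabla f$. In that ball $\M_g$ lies in a Lipschitz graph. Hence
\begin{equation}\label{area}
\mathscr H(\M_g)\le C,\qquad \mathscr H(\M_g\cap\mathcal B(x,r))\le Cr^m\quad\text{for all }x\text{ and }r.
\end{equation}

Second, Taylor's formula and (K) give, for $h/2\le h'\le h\le1$ and each $\alpha$,
\begin{equation}\label{kernel}
\begin{gathered}
\|f_h-f\|_\infty\le Ch^s,\qquad \|f_h-f\|_{C^1}\le Ch^{s-1},\\
\|\partial^\alpha(f_h-f_{h'})\|_\infty\le Ch^{s-|\alpha|},\qquad \|\partial^\alpha f_h\|_\infty\le C\max(1,h^{s-|\alpha|}).
\end{gathered}
\end{equation}

Third, apply Bernstein's inequality on a grid of polynomially small mesh. Since $\{\log n/(nh_0^d)\}^{1/2}=h_0^s$, there is an event $\mathcal E$, determined by block $0$ and of probability at least $1-n^{-2}$, on which $\|\partial^\alpha u_0\|_\infty\le Ch_0^{s-|\alpha|}$ for $|\alpha|\le k_0+2$. Together with (\ref{kernel}), this gives on $\mathcal E$
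\begin{equation}\label{details}
\|\partial^\alpha u_l\|_\infty\le Ch_l^{s-|\alpha|}\quad(l\ge0),\qquad \|\partial^\alpha\wh f\|_\infty\le C\max(1,h_0^{s-|\alpha|})
\end{equation}
for these $\alpha$. Also $\wh f$ is near $f$ on $\mathcal E$ when $n$ is large.

Fourth, suppose $a>0$. We have $a=a_k$ for some $k\le j+2$, $\tau_k\le1/(2s+1)$ and $a\le s$. Therefore
\begin{equation}\label{apex}
\rho^*\le\frac a{2s+1}<\frac{a+m/2}{2s+1+m}=\frac{a+m/2}{D}.
\end{equation}

\begin{proofof}{Lemma~\ref{structure}}
Let $g_t=g+\sum_{i\ge2}t_iv_i$, and let $\delta_\varepsilon$ be a smooth, compactly supported approximate identity on $\R$. By (\ref{reilly}) and the coarea formula,
$$T'(g_t)[v_1]=\lim_{\varepsilon\to0}\int\delta_\varepsilon(g_t-c)\,v_1E(\nabla g_t,\nabla^2g_t)\,dx .$$
Put $\Lambda\Xi=-\mathrm{div}(\Xi\,\nabla g/\|\nabla g\|^2)$. Integration by parts gives
$$\int\delta_\varepsilon^{(r)}(g-c)\,\Xi\,dx=\int\delta_\varepsilon(g-c)\,\Lambda^r\Xi\,dx .$$
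The same identity at $g_t$ shows that all $t$-derivatives of the regularized integral converge locally uniformly, so we may differentiate under the limit. The product rule yields
\begin{equation}\label{formula}
T^{(k)}(g)[v_1,\dots,v_k]=\sum_{A\subset\{2,\dots,k\}}\int_{\M_g}\Lambda^{|A|}\Big(v_1E_A\prod_{i\in A}v_i\Big)\frac{d\mathscr H}{\|\nabla g\|},
\end{equation}
where $E_A$ is the mixed derivative of $E(\nabla g_t,\nabla^2g_t)$ at $t=0$ in the variables $t_i$ with $i\ge2$, $i\notin A$.

In each monomial of $E_A$, every such $v_i$ enters through one first derivative or one second derivative. Let $B$ be the set of indices of the second kind. Then $|B|\le q$. The coefficient of the monomial is a polynomial of degree at most $q-|B|$ in $\nabla^2g$, with coefficients smooth in $\nabla g$.

Derivatives of order $r$ of $\nabla g$ are $O(h^{-r})$, and those of $\nabla^2g$ are $O(\Gamma_hh^{-r})$. So derivatives of order $r$ of the coefficient are $O(\Gamma_h^{q-|B|}h^{-r})$, and those of $\nabla g/\|\nabla g\|^2$ are $O(h^{-r})$.

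Now expand (\ref{formula}) into terms of the form (\ref{term}), and count the factors on the left of (\ref{termbound}). Each of the $|A|$ applications of $\Lambda$ contributes $h^{-1}$ or some $b_i^{-1}$, hence at most $b_1^{-1}$. Each of the $k-1-|A|-|B|$ first derivatives in $E_A$ contributes at most $b_1^{-1}$. Each $i\in B$ contributes $b_i^{-2}$. This proves (\ref{termbound}).
\end{proofof}

\begin{proofof}{Lemma~\ref{lp}}
The function $\Psi$ is affine on each of the polytopes $\Sigma_k\cap\{\Psi_1\ge0\}$ and $\Sigma_k\cap\{\Psi_1\le0\}$. Their vertices are vertices of $\Sigma_k$, or points where an edge of $\Sigma_k$ meets $\{\Psi_1=0\}$. All vertices of $\Sigma_k$ except the apex $(1/D,\dots,1/D)$ lie in the facet $\{x_1=\bar\tau\}$. So there are three kinds of points to examine.

On all of $\Sigma_k$ we have $sx_i-x_1\ge s/D-\bar\tau>0$, and hence $\Psi_0\ge ax_1$. On the facet this gives $\Psi\ge a\bar\tau>\rho$. At the apex it gives $\Psi\ge(a+m/2)/D>\rho$, by (\ref{apex}).

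The remaining points lie on edges from the apex. On such an edge the first $r$ coordinates have a common value $t$ and the others equal $1/D$. There $2\Psi_1=r+mt-Drt$, which vanishes at $t=\tau_r$. Consider this point, if it belongs to $\Sigma_k$, and let $p=|B\cap\{2,\dots,r\}|$. Then
\begin{equation}\label{edge}
\Psi=\tau_r\{a_r+(r-1-p)\}-\frac{(q-p)(2-s)_+}{D}+Y,
\end{equation}
where $Y\ge0$ collects the indices $i>r$. Each of them adds $(s-2)_+/D$ if $i\in B$, and $s/D-\tau_r>0$ if $i\notin B$. Recall that $\tau_r>1/D$ and $p\le\min(q,r-1)$.

\emph{Case $r\le q+1$ and $s>2$.} Here $\Psi\ge\rho_r\ge\rho$. Equality requires $\rho_r=\rho$ and $Y=0$, and $Y=0$ forces $r=k$.

\emph{Case $r\le q+1$ and $s\le2$.} Replacing $1/D$ by $\tau_r$ in (\ref{edge}) gives
$$\Psi\ge\tau_r\{a+(r-1-p)(s-1)\}+Y\ge\tau_{q+1}a=\rho_{q+1}\ge\rho .$$
Equality requires $r=q+1$, $p=q$, $\rho_r=\rho$ and $Y=0$. Then no index $i>r$ can belong to $B$, so again $r=k$. Also $|B|=q$.

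\emph{Case $r>q+1$.} Using $(2-s)_+\le1$ in (\ref{edge}), we get
$$\Psi\ge\tau_r(a_r+r-1-q)=\frac{r^2}{rD-m}\Big(s-1-\frac jr\Big).$$
The right side equals $\rho_{q+1}>0$ at $r=q+1$. Its first factor is strictly increasing for $r\ge2$, and its second is nondecreasing. Hence $\Psi>\rho$.

Thus $\Psi>\rho$ at every vertex, with the possible exception of $(\tau_k,\dots,\tau_k)$, where $\Psi=\rho$ is possible only under the stated conditions. Writing $x$ as a convex combination of the vertices of its polytope gives the linear lower bound.
\end{proofof}

\begin{proofof}{Lemma~\ref{bump}}
Write $\phi=\phi_h$. The level set of $f_*+t\psi_{h,\theta_0}$ is the radial graph $r=\varrho(\theta)=1+t\phi(\theta)$. In an orthonormal frame of $\mathbb S^m$, with covariant derivatives, its first and second fundamental forms are
$$\varrho^2\mathbf I_m+\nabla\varrho\nabla\varrho^T\qquad\text{and}\qquad
\frac{\varrho^2\mathbf I_m+2\nabla\varrho\nabla\varrho^T-\varrho\nabla^2\varrho}{(\varrho^2+\|\nabla\varrho\|^2)^{1/2}}.$$
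The normal speed times the area element is $\phi\varrho^m\,d\theta$. Reilly's formula therefore gives
\begin{equation}\label{Wprime}
W_h'(t)=q\sum_{l=0}^q\int_{\mathbb S^m}\phi\;t^l\,P_l(t\phi,t\nabla\phi)[\nabla^2\phi]\,d\theta .
\end{equation}
Here $P_l(y,z)[X]$ is a homogeneous polynomial of degree $l$ in $X$, with coefficients smooth near $(y,z)=0$. Since $\sum_lP_l(0,0)[X]=\sigma_q(\mathbf I_m-X)$,
$$P_l(0,0)[X]=(-1)^l\binom{m-l}{q-l}\sigma_l(X).$$
The binomial coefficient is nonzero because $q\le m$.

The support of $\phi$ has measure $O(h^m)$, and $\nabla^r\phi=O(h^{s-r})$. Each $t$-derivative falling on the coefficients of $P_l$ produces a factor $O(h^{s-1})$. So the contribution of the $l$th summand in (\ref{Wprime}) to $W_h^{(k)}$ is
\begin{equation}\label{summand}
O\big(h^{m+s+l(s-2)+(k-1-l)_+(s-1)}\big).
\end{equation}
Taking $k=1$, and then $k\ge q+1$, proves (i).

For (ii), the summands with $l<k-1$ are $O(h^{m+a_k+1})$ by (\ref{summand}). Those with $l>k-1$ are absent if $k=q+1$, and are $o(h^{m+a_k})$ if $s>2$. Rescaling normal coordinates by $h$ in the summand $l=k-1$, we obtain
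$$h^{-m-a_k}W_h^{(k)}(t)\to q\,(k-1)!\,(-1)^{k-1}\binom{m-k+1}{q-k+1}\eta^k\int_{\R^m}\varphi\,\sigma_{k-1}(\nabla^2\varphi)\,dy .$$
The integral is positive for $k=1$. For $1\le l\le m$, write $\varphi$ as a function of the radius $r$. Then
$$\sigma_l(\nabla^2\varphi)=\frac1l\binom{m-1}{l-1}r^{1-m}\big(r^{m-l}(\varphi')^l\big)'.$$
Integration by parts shows that $\int\varphi\,\sigma_l(\nabla^2\varphi)$ is a nonzero multiple of $\int_0^1(\varphi')^{l+1}r^{m-l}dr$. This does not vanish, because $\varphi'$ has one sign.

For (iii), when $s<2$ the summand $l=q$ dominates (\ref{Wprime}). Hence $h^{-m-a}W_h'(t)$ converges uniformly to a nonzero multiple of $t^q$. Integrate over $[0,1]$.
\end{proofof}

\begin{proofof}{Lemma~\ref{priors}}
For $\epsilon\in\{0,1\}$ define the probability measure
$$\mu_\epsilon=\tfrac12\delta_0+2^{-k}\sum_{l\equiv\epsilon\ (\mathrm{mod}\ 2)}\binom kl\delta_{l/k}.$$
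The two measures have the same moments of order less than $k$. Draw the $t_i$ independently from $\mu_\epsilon$.

First replace the sample by a Poisson process of intensity $2nf_{\mathbf t}$. Its restrictions to the supports of the $\psi_i$ are independent, and its law elsewhere does not depend on $\mathbf t$. On the $i$th support, the likelihood ratio with respect to $t_i=0$ is $L_t=\prod_X(1+t\psi_i(X)/g(X))$. Under $t_i=0$,
$$\E L_tL_{t'}=e^{tt'\omega_i},\qquad \omega_i=2n\int\psi_i^2/g .$$
The mixtures $\bar L_\epsilon=\int L_t\,d\mu_\epsilon(t)$ are at least $1/2$. So their chi-square divergence is at most
$$2\E(\bar L_0-\bar L_1)^2=2\sum_{r\ge k}\frac{\omega_i^r}{r!}\Big(\int t^r\,d(\mu_0-\mu_1)\Big)^2\le C\omega_i^k,$$
where we have taken $\gamma_0$ small enough that $\omega_i\le1$. The divergence between the full mixtures is then at most $\exp(C\sum_i\omega_i^k)-1$. For small $\gamma_0$ their total variation distance is at most $1/8$.

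The number of points is Poisson$(2n)$ for every $\mathbf t$, and is at least $n$ with probability tending to one. Selecting $n$ of the points at random shows that the two mixtures of $n$-samples are at total variation distance at most $1/4$ for large $n$.

The prior means of $T(f_{\mathbf t})$ differ by $\Delta'=2^{-k}\Delta$. The prior standard deviations are at most $\sqrt N\max_l|W(l/k)|=o(\Delta)$. Thus, under each prior, $T(f_{\mathbf t})$ is within $\Delta'/4$ of its mean with probability at least $9/10$. Given an estimator, consider the test that selects the nearer mean. Its two error probabilities sum to at least $3/4$. Hence the estimator errs by at least $\Delta'/4$ with probability at least $1/4$ under one of the priors. Its root mean squared error is then at least $\Delta'/8$ for some $\mathbf t$.
\end{proofof}

\begin{proofof}{Theorem~\ref{threshold}}
(i) Suppose $g_0$ and $g_1$ are near $f$, with Hessians bounded by $C\Gamma_h$. Integrating (\ref{reilly}) along the segment between them and using (\ref{area}) gives
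\begin{equation}\label{lip}
|T(g_0)-T(g_1)|\le C\Gamma_h^{\,q}\|g_0-g_1\|_\infty=Ch^{a-s}\|g_0-g_1\|_\infty .
\end{equation}
By (\ref{kernel}), $|T(f_h)-T(f_{h'})|\le Ch^a$ for small $h$ and $h/2\le h'\le h$. Since $a>0$, summing over dyadic scales shows that the limit exists and that
\begin{equation}\label{trunc}
|T(f)-T(f_h)|\le Ch^a .
\end{equation}
Taking a fixed small $h$ shows that $T$ is bounded on $\F_s$. Applying (\ref{lip}) to the smoothings by two kernels shows that the limit does not depend on $K$. If $f$ is twice continuously differentiable, then $f_h$ converges to $f$ with its first two derivatives, and the limit is (\ref{Tj}).

By boundedness, it suffices to prove (\ref{stab}) when $h=\|f-\wt f\|_\infty^{1/s}$ is small. Then $f_h$ and $K_h*\wt f$ are both near $f$, and they differ by at most $Ch^s$. Now combine (\ref{lip}) and (\ref{trunc}).

If $s\ge2$, the exponent is one. It cannot be increased, because $W_h'(0)\ne0$ by (\ref{Wprime}). If $s<2$, let $f^h$ be $f_*$ plus bumps $\psi_{h,\theta_i}$ over $N\asymp h^{-m}$ disjoint caps. By Lemma~\ref{bump}(iii),
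\begin{equation}\label{ripple}
\|f^h-f_*\|_\infty\asymp h^s,\qquad |T(f^h)-T(f_*)|\asymp h^a .
\end{equation}
This proves optimality of the exponent.

(ii) The relations (\ref{ripple}) remain valid, now with $a\le0$, which proves discontinuity. For each fixed $n$, the law of the sample under $f^h$ converges in total variation to its law under $f_*$ as $h\to0$. The two values of $T$ stay a fixed distance apart. Hence no estimator is uniformly consistent.
\end{proofof}

\begin{proofof}{Theorem~\ref{upper}}
Because of the truncation, the complement of $\mathcal E$ contributes $O(n^{-2}\log^2n)$ to the mean squared error. On $\mathcal E$ the truncation can only reduce the error when $n$ is large. We condition on block $0$, assume that $\mathcal E$ holds, and write $\|\cdot\|_2$ for the conditional root mean square.

\emph{Step 1: expansion.} By (\ref{trunc}), $|T(f)-T(f_{h_J})|\le Cn^{-a\bar\tau}$, and $a\bar\tau>\rho$. Put $U=f_{h_J}-\wh f=\sum_{l=0}^Ju_l$. By (\ref{details}), $\|\partial^\alpha U\|_\infty\le Ch_0^sh_J^{-|\alpha|}$. The functions $\wh f+tU$, $0\le t\le1$, are near $f$ and satisfy the hypothesis of Lemma~\ref{structure} with $h=h_J$. Take every $b_i=h_J$ in that lemma, and use $\Gamma_{h_J}\le h_J^{-1}$ and (\ref{tuning}). This gives
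$$\big|T^{(k_0)}(\wh f+tU)[U,\dots,U]\big|\le C(h_0^s/h_J)^{k_0}h_J^{-q}=O(n^{-1}).$$
With $\Theta_{\bl}=T^{(k)}(\wh f)[u_{l_1},\dots,u_{l_k}]$, Taylor's formula yields
\begin{equation}\label{taylor}
T(f)=T(\wh f)+\sum_{k=1}^{k_0-1}\frac1{k!}\sum_{\bl\in\{0,\dots,J\}^k}\Theta_{\bl}+O(n^{-a\bar\tau}+n^{-1}).
\end{equation}

\emph{Step 2: one combination of scales.} Let $\wh\Theta_{\bl}$ be the corresponding summand in (\ref{estimator}). By symmetry of $T^{(k)}$ and a relabeling of the blocks, we may assume $b_i=h_{l_i}$. Put
$$Q_{\bl}=\max_B\ \Gamma_{h_0}^{\,q-|B|}\,b_1^s\prod_{i\in B}b_i^{s-2}\prod_{i\ge2,\ i\notin B}\frac{b_i^s}{b_1},$$
the maximum being over $B\subset\{2,\dots,k\}$ with $|B|\le q$. Lemma~\ref{structure} with $h=h_0$, together with (\ref{area}) and (\ref{details}), gives $|\Theta_{\bl}|\le CQ_{\bl}$. We claim that
\begin{equation}\label{noise}
\|\wh\Theta_{\bl}-\Theta_{\bl}\|_2\le CQ_{\bl}Z_{\bl}.
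\end{equation}

The errors $\xi_i=\wh u^{\,i}_{l_i}-u_{l_i}$ are independent. Each $\partial^\alpha\xi_i(x)$ is a centered sample average of $H(x-X)$, for a function $H$ that is supported in $\mathcal B(0,2b_i)$ and bounded by $Cb_i^{-d-|\alpha|}$. Since $f$ is bounded, this and (\ref{details}) give
\begin{equation}\label{pointwise}
\|\partial^\alpha\wh u^{\,i}_{l_i}(x)\|_2\le Cb_i^{s-|\alpha|}\max\{1,(nb_i^D)^{-1/2}\}.
\end{equation}
Next, for a fixed function $\Xi$ on $\wh\M=\M_{\wh f}$, the Cauchy--Schwarz inequality and (\ref{area}) give
$$\Big(\int_{\wh\M}\Xi(x)H(x-z)\dH(x)\Big)^2\le Cb_i^{-1-|\alpha|}\int_{\wh\M}\Xi(x)^2|H(x-z)|\dH(x).$$
Integrating against $f(z)\,dz$, we obtain
\begin{equation}\label{surface}
\Big\|\int_{\wh\M}\Xi\,\partial^\alpha\xi_i\dH\Big\|_2\le Cb_i^{s-|\alpha|}(nb_i^{2s+1})^{-1/2}\Big(\int_{\wh\M}\Xi^2\dH\Big)^{1/2}.
\end{equation}

In each term (\ref{term}), telescope the difference between the empirical product and the true one. The $r$th summand contains $u_{l_i}$ for $i<r$, $\xi_r$, and $\wh u^{\,i}_{l_i}$ for $i>r$. Apply (\ref{surface}) to $\xi_r$ conditionally on the other blocks. Then apply (\ref{details}) to the factors $i<r$, and (\ref{pointwise}) to the independent factors $i>r$. By (\ref{termbound}), the root mean square of the summand is at most
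$$CQ_{\bl}\,(nb_r^{2s+1})^{-1/2}\prod_{i>r}\max\{1,(nb_i^D)^{-1/2}\}.$$
This is at most $CQ_{\bl}Z_{\bl}$, since $b_r\ge b_1$. So (\ref{noise}) holds.

\emph{Step 3: summation.} A retained combination contributes at most $CQ_{\bl}Z_{\bl}$ to the error, and an omitted one at most $CQ_{\bl}$. By (\ref{taylor}) and Minkowski's inequality,
\begin{equation}\label{sum}
\|\wh T-T(f)\|_2\le C\sum_{k=1}^{k_0-1}\sum_{\bl}Q_{\bl}\min(1,Z_{\bl})+O(n^{-a\bar\tau}+n^{-1}).
\end{equation}
Put $x_i=\max\{1/D,\log(1/b_i)/\log n\}$. Then $x\in\Sigma_k$ and $n^{-x_i}\le b_i\le n^{-x_i}(\log n)^{1/D}$. For the maximizing set $B$,
\begin{equation}\label{logscale}
Q_{\bl}\min(1,Z_{\bl})\le(\log n)^Cn^{-\Psi(x)}.
\end{equation}
The logarithmic factor can be omitted if $x_k>1/D$ and $(q-|B|)(2-s)_+=0$.

There are $O(\log^kn)$ combinations $\bl$. Hence the pairs $(k,B)$ in the first alternative of Lemma~\ref{lp} contribute $O(n^{-\rho-\varepsilon})$ for some $\varepsilon>0$. In the second alternative, the same is true of the combinations with $x_k=1/D$, because $\tau_k>1/D$. The remaining combinations carry no logarithm, and their sum is at most
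$$Cn^{-\rho}\Big(\sum_{l\ge0}\exp\big\{-\gamma\,|\log(1/h_l)-\tau_k\log n|\big\}\Big)^k\le Cn^{-\rho},$$
since the $h_l$ form a geometric sequence.
\end{proofof}

\begin{proofof}{Theorem~\ref{main}}
The upper bounds follow from Theorem~\ref{upper} and Remark~\ref{rem:main}a. Take $\rho=\rho^*$ in case (i), and any $\rho<\rho^\dagger$ in case (ii). The lower bounds below use only $C^\infty$ densities.

(i) Choose $k\le j+2$ with $\rho_k=\rho^*$. If $s\le2$, then $k=j+2$, so Lemma~\ref{bump}(ii) applies in every case. Let $h=\gamma n^{-\tau_k}$. Apply Lemma~\ref{priors} with $g=f_*$ and bumps $\psi_{h,\theta_i}$ over $N\asymp h^{-m}$ disjoint caps. We have
$$N\Big(n\int\psi_{h,\theta_i}^2\Big)^k\le Cn^kh^{kD-m}=C\gamma^{kD-m},$$
which is at most $\gamma_0$ for small $\gamma$. By the mean value theorem for finite differences, for some $t\in[0,1]$,
$$\Delta=Nk^{-k}|W_h^{(k)}(t)|\asymp h^{a_k}\asymp n^{-\rho^*}.$$
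Finally, Lemma~\ref{bump}(i) and (\ref{apex}) give
$$\sqrt N\max|W_h|\le Ch^{a+m/2}\le Cn^{-(a+m/2)/D}=o(\Delta).$$
Hence $\mathcal R_n\ge\gamma n^{-\rho^*}$.

(ii) Now $s<2$. Fix any integer $k\ge j+2$ with $k(s-1)-j>sa$, and use two scales,
$$b=\gamma n^{-\tau_k},\qquad h=\eta b^s/(4k).$$
Choose $N\asymp b^{-m}$ disjoint caps of radius $b$, with centers $\theta_i$. In the concentric cap of radius $b/2$ inside each of them, place $N'\asymp(b/h)^m$ disjoint caps of radius $h$, using congruent patterns. Let $g$ be $f_*$ plus the bumps of scale $h$ over all the small caps. Let $\psi_i=\psi_{b,\theta_i}$. The densities $f_{\mathbf t}$ belong to $\F_s$, and the large caps contribute additively to $T(f_{\mathbf t})$. The first condition of Lemma~\ref{priors} holds for small $\gamma$, as in part (i).

If $t_i=0$, the $i$th large cap contributes $N'W_h(1)$ to $T(f_{\mathbf t})-T(f_*)$. Suppose instead that $t_i\ge1/k$. On the supports of the small bumps in that cap we have $|r-1|\le h$ and $\psi_i=\beta\eta b^s$. So there
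$$f_{\mathbf t}-c\ge\beta(\eta b^s/k-h-Ch^s)=\beta(3h-Ch^s)>0,$$
whether or not the small bumps are present. The level set therefore avoids them, and the contribution of the cap is $W_b(t_i)$. Consequently $W(0)=0$ and $W(t)=W_b(t)-N'W_h(1)$ for $t\ge1/k$. It follows that
$$\sum_{l=0}^k(-1)^l\binom klW(l/k)=N'W_h(1)+\sum_{l=0}^k(-1)^l\binom klW_b(l/k).$$
By Lemma~\ref{bump}(iii), the first term on the right has exact order $b^mh^a\asymp b^{m+sa}$. By Lemma~\ref{bump}(i), the second is $O(b^{m+k(s-1)-j})=o(b^{m+sa})$. Thus $\Delta\asymp b^{sa}$.

Also $\sqrt N\max_l|W(l/k)|\le Cb^{a+m/2}$. The condition defining case (ii) implies $s-1\le sm/(2D)$, so $(s-1)a\le s^2m/(2D)<m/2$. Hence $b^{a+m/2}=o(\Delta)$. Lemma~\ref{priors} gives $\mathcal R_n\ge\gamma n^{-sa\tau_k}$. Since $k$ can be taken arbitrarily large and $\tau_k\to1/D$, the lower bound follows.
\end{proofof}

\begin{proofof}{Theorem~\ref{clt}}
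All estimates are uniform over $\F_s$. We work on the event $\mathcal E$ for the pilot estimator. For $k\ge2$, the first alternative of Lemma~\ref{lp} always holds with $\rho=\rho_1$. The proof of Theorem~\ref{upper}, applied with sample size $\lfloor n/\log n\rfloor$, therefore gives for some $\varepsilon>0$
$$\wt T-T(f)=T'(\wh f)[\wt f_h-f_h]+T'(\wh f)[f_h-f_{h_J}]+O_p(n^{-\rho_1-\varepsilon}).$$
Since $s>2$, the middle term is $O(h^s+h_J^s)$ by (\ref{reilly}) and (\ref{kernel}), and $s\bar\tau>\rho_1$. The condition $nh^{2s+1}\to0$ makes the last two terms $o_p((nh)^{-1/2})$.

By (\ref{kernel}), (\ref{details}) and interpolation, $\wh f$ is bounded in $C^{s'}$ for some $s'>2$, and it converges uniformly to $f$ together with its first two derivatives. So $V(\wh f)-V(f)\to0$, and the reach of $\wh\M$ is bounded below. Moreover, $\wh w=q\sigma_q(S_{\wh f})/\|\nabla\wh f\|$ is bounded and uniformly H\"older continuous near $\wh\M$.

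At a point of $\M$ farthest from the origin, all principal curvatures are at least $1/R$. By uniform H\"older continuity, $\sigma_q(S_f)$ is bounded below on a piece of $\M$ whose area is bounded below. Hence $\inf_{\F_s}V>0$.

Given $\wh f$, the leading term is a centered average of $n(1-o(1))$ independent copies of $Y(X)$, where
$$Y(z)=\int_{\wh\M}\wh w(x)K_h(x-z)\dH(x).$$
By (\ref{area}), $|Y|\le C/h$ and $\E Y(X)=O(1)$. The function $Y$ vanishes outside the tube of radius $h$ around $\wh\M$. In the tube, write $z=y+ht\mathbf N(y)$ with $y\in\wh\M$ and $|t|\le1$. Replacing $\wh\M$ near $y$ by its tangent plane gives, uniformly,
$$hY(z)=\wh w(y)\int_{\R^m}K(v,t)\,dv+o(1).$$
In addition, $f(z)=c+o(1)$ and $dz=h(1+O(h))\,dt\dH(y)$. Therefore $h\,\mathrm{Var}\,Y(X)=V(\wh f)+o(1)$. The Berry--Esseen theorem bounds the error of the conditional normal approximation by $C(nh)^{-1/2}$, which tends to zero.
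\end{proofof}

\begin{proofof}{Corollary~\ref{adapt}}
Use one kernel and one $k_0$ for all $s\in I$, and let $\bar\tau(s)$ be the midpoint of the interval in (\ref{tuning}) for $\rho=\rho^*(s)$. The constants in (\ref{sum}) and (\ref{logscale}) are then bounded on $I$, and $\Psi\ge\rho^*(s)$ by Lemma~\ref{lp}. A density in $\F_s$ satisfies (F1) for every smaller $s'\in I$, with $L$ multiplied by a constant. So there is $C_1$ such that the estimator $\wh T_{s'}$ tuned to $s'\le s$ has root mean squared error at most $(\log n)^{C_1}n^{-\rho^*(s')}$ on $\F_s$, for large $n$.

We now use the selection rule of Lepski (1991). Take a grid in $I$ of mesh $1/\log n$ that starts at the left endpoint. To each grid point $s'$ attach the interval
$$\wh T_{s'}\pm(\log n)^{C_1+1}n^{-\rho^*(s')}.$$
Intersect these intervals in increasing order of $s'$ for as long as the intersection is nonempty, and let $\check T$ be the midpoint of the result. By Chebyshev's inequality and a union bound, all the intervals with $s'\le s$ contain $T(f)$ with probability $1-O(1/\log n)$. In that case $\check T$ and $T(f)$ both lie in the interval of the largest grid point $s'\le s$. Since $\rho^*$ is Lipschitz on $I$, this interval has length $O((\log n)^{C_1+1}n^{-\rho^*(s)})$.
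\end{proofof}

\begin{proofof}{Theorem~\ref{hadwiger}}
Reilly's formula with $j=d-1$ shows that $T_{d-1}$ has zero first variation. So $T_{d-1}(\wh f)=T_{d-1}(f)$ whenever $\wh f$ is near a smooth $f$, which happens with probability tending to one. Together with Theorem~\ref{upper}, this proves sufficiency.

For necessity, as in Theorem~\ref{threshold}(ii), it is enough to show that the functional is discontinuous on $\F_s\cap C^\infty$ for the sup norm whenever $F$ is not of the stated form.

Suppose first that $F$ is not affine in its first variable. By continuity there are $\kappa^0\in\R^m$ and $t$ such that the average of $F(\kappa^0_1\pm t,\kappa^0_2,\dots,\kappa^0_m)$ differs from $F(\kappa^0)$. Approximating a square wave, we find a smooth function $\upsilon$ of period one with
\begin{equation}\label{nonaffine}
\int_0^1F\big(\kappa_1^0-\upsilon''(y)/\beta,\kappa^0_2,\dots,\kappa^0_m\big)\,dy\ne F(\kappa^0).
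\end{equation}
Fix $x_0\in\mathbb S^m$, and let $g=f_*+\varepsilon_1^2\,\omega((\cdot-x_0)/\varepsilon_1)$. Here $\omega\in C_c^\infty$ has integral zero, $\omega(0)=0$ and $\nabla\omega(0)=0$. Its Hessian at zero is chosen so that $\M_g$ has principal curvatures $\kappa^0$ at $x_0$. The perturbation has $C^s$ norm $O(\varepsilon_1^{2-s})$. So for a small fixed $\varepsilon_1$ we have $g\in\F_s$, $\|g\|_{C^s}<L$, and $\|\nabla g\|>\epsilon_0$ near $\M_g$.

Let $p$ be the first principal direction at $x_0$. Let $0\le\zeta\le1$ be a smooth cutoff supported near $x_0$, and put
$$g_\varepsilon(x)=g(x)+\varepsilon^2\zeta(x)\,\upsilon(p^Tx/\varepsilon).$$
Restore unit mass by adding an $O(\varepsilon^2)$ multiple of a fixed bump supported close to, but off, $\M_g$. Then $g_\varepsilon\to g$ in $C^s$, and $g_\varepsilon\in\F_s$ for small $\varepsilon$. Its level set is a normal graph over $\M_g$ with height $O(\varepsilon^2)$ and slope $O(\varepsilon)$. Also
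$$\nabla^2g_\varepsilon=\nabla^2g+\zeta\,\upsilon''(p^Tx/\varepsilon)\,pp^T+O(\varepsilon).$$
The phase $p^Tx$ has nonzero tangential gradient on the support of $\zeta$, so the oscillation averages out. Regard $F$ as a continuous function of the shape operator on the tangent space. The change in the functional converges to
$$\int_{\M_g}\int_0^1\Big\{F\Big(S_g-\frac{\zeta\,\upsilon''(y)\,Gpp^TG}{\|\nabla g\|}\Big)-F(S_g)\Big\}\,dy\dH .$$
With $\zeta$ replaced by one, the inner integral is nonzero at $x_0$ by (\ref{nonaffine}), and it has constant sign on a neighborhood of $x_0$. Choose $\zeta$ supported in that neighborhood and equal to one on all but a sufficiently small part of it. The limit is then nonzero, and the functional is discontinuous at $g$.

In the remaining case, $F$ is symmetric and affine in each variable. It is therefore a linear combination of $\sigma_0,\dots,\sigma_{d-1}$. Suppose that some $j\le d-2$ with $s\le2-2/(j+2)$ has a nonzero coefficient, and take the largest such $j$. By (\ref{ripple}), passing from $f_*$ to $f^h$ changes $T_i$ by an amount of exact order $h^{s-(i+1)(2-s)}$ for each $i\le d-2$. It leaves $T_{d-1}$ unchanged. The term of order $j$ dominates the combination and does not tend to zero. So the functional is discontinuous at $f_*$.
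\end{proofof}

\section*{References}
\begin{description}
\itemsep0em
\item Baer, E. and Jerison, D. (2015). Optimal function spaces for continuity of the Hessian determinant as a distribution. {\em J. Funct. Anal.} {\bf 269} 1482--1514.
\item Bickel, P.J. and Ritov, Y. (1988). Estimating integrated squared density derivatives: sharp best order of convergence estimates. {\em Sankhy\=a Ser. A} {\bf 50} 381--393.
\item Birg\'e, L. and Massart, P. (1995). Estimation of integral functionals of a density. {\em Ann. Statist.} {\bf 23} 11--29.
\item Brezis, H. and Nguyen, H.-M. (2011). The Jacobian determinant revisited. {\em Invent. Math.} {\bf 185} 17--54.
\item Cai, T.T. and Low, M.G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. {\em Ann. Statist.} {\bf 39} 1012--1041.
\item Chen, X. and Gao, W.Y. (2025). Thin sets are not equally thin: minimax learning of submanifold integrals. {\em arXiv:2507.12673}.
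\item Cohen-Steiner, D. and Commaret, A. (2024). Persistent intrinsic volumes. {\em arXiv:2407.14469}.
\item Federer, H. (1959). Curvature measures. {\em Trans. Amer. Math. Soc.} {\bf 93} 418--491.
\item Ghomi, M. (2025). Continuity of total curvatures of Riemannian hypersurfaces. {\em arXiv:2511.15955}.
\item Jubin, B. (2019). Intrinsic volumes of sublevel sets. {\em arXiv:1903.01592}.
\item Kerkyacharian, G. and Picard, D. (1996). Estimating nonquadratic functionals of a density using Haar wavelets. {\em Ann. Statist.} {\bf 24} 485--507.
\item Lepski, O.V. (1991). On a problem of adaptive estimation in Gaussian white noise. {\em Theory Probab. Appl.} {\bf 35} 454--466.
\item Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. {\em Probab. Theory Related Fields} {\bf 113} 221--253.
\item Mecke, K.R., Buchert, T. and Wagner, H. (1994). Robust morphological measures for large-scale structure in the Universe. {\em Astron. Astrophys.} {\bf 288} 697--704.
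\item Nemirovski, A. (2000). Topics in non-parametric statistics. In {\em Lectures on Probability Theory and Statistics}, Lecture Notes in Math. {\bf 1738}. Springer, Berlin.
\item Qiao, W. (2021). Nonparametric estimation of surface integrals on level sets. {\em Bernoulli} {\bf 27} 155--191. {\em arXiv:1804.03601}.
\item Reilly, R.C. (1973). Variational properties of functions of the mean curvatures for hypersurfaces in space forms. {\em J. Differential Geom.} {\bf 8} 465--477.
\item Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. {\em IMS Collections} {\bf 2} 335--421.
\item Schmalzing, J. and G\'orski, K.M. (1998). Minkowski functionals used in the morphological analysis of cosmic microwave background anisotropy maps. {\em Mon. Not. Roy. Astron. Soc.} {\bf 297} 355--365.
\end{description}
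\end{document}
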